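# The size Ramsey number of a directed path for any number of colors

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $r_e(\overrightarrow{P_n},q+1)$ be the least number of edges in an oriented graph in which every $(q+1)$-coloring of the edges contains a monochromatic directed path of length $n$. We determine this number up to an absolute constant factor for all $n$ and $q$. In particular, when $n$ is large in terms of $q$,

$$r_e(\overrightarrow{P_n},q+1)=\Theta\left(q\,n^{2q}(\log n)^{2/(q+1)}\right).$$

The order of magnitude was previously known only for two colors, and the upper bound confirms a suggestion of Letzter and Sudakov. We also show that the leading constant tends to $1/(2e)$ as $q$ grows.

For general directed graphs, the same methods give the order $n^{2q}/q$ for all $n$ and $q$.

## 1 Introduction

The notation $G\to(H)_q$ means that $G$ has a monochromatic copy of $H$ however its edges are colored with $q$ colors. The size Ramsey number $r_e(H,q)$, defined by Erdős, Faudree, Rousseau and Schelp [7], is the least number of edges in such a graph $G$. For an undirected path it is linear in the length, by a theorem of Beck [1]. Beke, Li and Sahasrabudhe [2] recently showed that the coefficient has order $q^2\log q$.

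**Directed graphs.** Let $\overrightarrow{P_n}$ be the directed path with $n$ edges. If $G$ may have antiparallel edges, then the size Ramsey number of $\overrightarrow{P_n}$ for two colors is $\Theta(n^2)$, by results of Raynaud [15] and Reimer [16]. Ben-Eliezer, Krivelevich and Sudakov [3] extended this to $\Theta_q(n^{2q})$ for $q+1$ colors. They also studied the case where $G$ must be oriented, to which $r_e$ refers from now on, and proved that

$$\frac{c_1(q)\,n^{2q}(\log n)^{1/q}}{(\log\log n)^{(q+2)/q}}\le r_e(\overrightarrow{P_n},q+1)\le c_2\,n^{2q}(\log n)^2 .$$

Bucić, Letzter and Sudakov [6] removed one logarithm from the upper bound. Letzter and Sudakov [12] then proved a matching lower bound for two colors and sketched its extension to more colors. To our knowledge, the best bounds so far are the ones recorded in [12]:

$$c_1(q)\,n^{2q}(\log n)^{2/(q+1)}\le r_e(\overrightarrow{P_n},q+1)\le c_2\,n^{2q}\log n. \tag{1.1}$$

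These differ by a power of $\log n$ for every $q\ge2$. Letzter and Sudakov suggested that the lower bound may be tight, and attained by random tournaments.

We confirm this, and we find the order of magnitude for all $n$ and $q$ at once. Let $k=k(n,q)$ be the least positive integer such that

$$\binom{k+q+1}{q+1}\ge\log n .$$

We begin with the lower bound.

**Theorem 1.** *There is an absolute constant $c_1>0$ such that for all $n\ge2$ and $q\ge1$,*

$$r_e(\overrightarrow{P_n},q+1)\ge c_1\frac{k^2n^{2q}}{q}.$$

The upper bound matches it.

**Theorem 2.** *There is an absolute constant $c_2$ such that for all $n\ge2$ and $q\ge1$,*

$$r_e(\overrightarrow{P_n},q+1)\le c_2\frac{k^2n^{2q}}{q}.$$

*Moreover, if $q\ge2$ and $N\ge c_2kn^q/\sqrt q$, then a random tournament $T_N$ on $N$ vertices satisfies $T_N\to(\overrightarrow{P_n})_{q+1}$ with probability at least $1-2^{-N}$.*

The case $q=1$ of Theorem 2 is the result of [6], which we quote. Estimating $k$ for large $n$ closes the gap in (1.1).

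**Corollary 3.** *If $\log\log n\ge3(q+1)$, then $r_e(\overrightarrow{P_n},q+1)=\Theta\left(q\,n^{2q}(\log n)^{2/(q+1)}\right)$, with absolute implied constants.*

It also follows that, for fixed $q$, with high probability every $(q+1)$-coloring of $T_N$ has a monochromatic path of length $\Omega\left(N^{1/q}(\log N)^{-1/(q(q+1))}\right)$. No tournament does better by more than a constant factor.

When the number of colors is large we obtain the leading constant.

**Theorem 4.** *For every $\varepsilon>0$ there is $q_0$ such that, for all $q\ge q_0$ and all $n$ large enough in terms of $q$ and $\varepsilon$,*

$$\frac{1-\varepsilon}{2e}\le\frac{r_e(\overrightarrow{P_n},q+1)}{q\,n^{2q}(\log n)^{2/(q+1)}}\le\frac{1+\varepsilon}{2e}.$$

Finally, we determine the dependence on $q$ when antiparallel edges are allowed.

**Proposition 5.** *For all $n\ge2$ and $q\ge1$, the size Ramsey number of $\overrightarrow{P_n}$ for $q+1$ colors in general directed graphs is $\Theta(n^{2q}/q)$, with absolute implied constants.*

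All the proofs take place in the grid $[n]^{q+1}$, whose $k$ middle layers have about $kn^q/\sqrt q$ points. For the lower bounds we map any graph with few edges into a thin slab of the grid. For the upper bounds we show that a coloring with no long monochromatic path places the vertices in the grid so that almost every comparable pair has a prescribed orientation. A random tournament allows only a few such pairs, and this forces the image to be small.

**Organization of the paper.** Section 2 collects notation and tools. The lower bounds are proved in Section 3 and the upper bounds in Section 4. A reader who wants only the upper bound for fixed $q$ needs just Subsections 4.1 and 4.2. Section 5 lists some open problems.

We write $\log$ for the logarithm in base 2 and $\ln$ for the natural logarithm. Implied constants are absolute unless we say otherwise.

## 2 Preliminaries

Throughout, $d=q+1$ is the number of colors and $\Lambda=(\log n)^{1/d}$. The inequalities $(1+j/d)^d\le\binom{j+d}{d}\le(e(1+j/d))^d$ give

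$$k\le d\Lambda\qquad\text{and}\qquad\Lambda\le e(1+k/d). \tag{2.1}$$

Hence $k=\Theta(d\Lambda)$ when $\Lambda\ge8$, so Corollary 3 follows from Theorems 1 and 2.

We write $\deg(u)$ for the number of edges at $u$. The sets of out-neighbors and in-neighbors of the vertices of a set $Z$ are denoted by $N^+(Z)$ and $N^-(Z)$. A set of vertices is *acyclic* if it spans no directed cycle. We use the standard fact that any $2^t$ vertices of an oriented graph include an acyclic set of size $t$ (see [3, Lemma 3.1]).

The sets $[n]^d$ and $\mathbb R^d$ are ordered coordinatewise, and $\mathbf 1=(1,\dots,1)$. Disjoint sets of points are *incomparable* if no point of one is comparable to a point of another.

A set $U$ of vertices *fits into* $C\subseteq[n]^d$ if there is a map $f:U\to C$ such that no edge $u\to w$ inside $U$ has $f(u)\ge f(w)$. If several sets fit into pairwise incomparable subsets of the grid, then their union fits into the grid. The next claim is a version of the colorings by digits in [3, Section 3.2].

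**Claim 2.1.** *If $V(G)$ fits into $[n]^d$, then $G\not\to(\overrightarrow{P_n})_d$.*

*Proof.* Give each edge $u\to w$ a color $i$ with $f(u)_i<f(w)_i$. A monochromatic path then has at most $n$ vertices. □

For the upper bounds with two colors we quote the following results.

**Theorem 2.2** ([6]). *$r_e(\overrightarrow{P_n},2)=O(n^2\log n)$.*

**Theorem 2.3** ([15]). *Every 2-coloring of the complete symmetric directed graph on $2n+2$ vertices has a monochromatic path of length $n$.*

To find the right dependence on $d$ we use Gaussian coordinates. Let $\phi$ be the standard normal density, and suppose that $d\ge3$ and $n\ge d^2$. Put $n'=n+2\lceil n/d^2\rceil\le2n$. Split $\mathbb R$ into $n'$ intervals of equal Gaussian measure, and let $J_1,\dots,J_n$ be the middle $n$ of them, from left to right.

Each of the two omitted tails has measure between $1/(2d^2)$ and $2/d^2$. Since $\int_t^\infty\phi\le\frac32\phi(t)$ for $t\ge0$, we have $\phi\ge1/(3d^2)$ on every $J_x$. Thus the lengths of these intervals satisfy

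$$1/n\le|J_x|\le3d^2/n. \tag{2.2}$$

For $Z\subseteq[n]^d$, let $\widetilde Z$ be the union of the boxes $J_{x_1}\times\dots\times J_{x_d}$ over $x\in Z$. Its standard Gaussian measure is $|Z|/(n')^d$.

## 3 Lower bounds

We first find large unions of acyclic sets with no edges between them. We then use these to fit an oriented graph into a thin slab with a little more than $\sqrt{2|E|}$ points. The lower bounds follow by choosing the slab well.

### 3.1 Separated families of acyclic sets

A family of disjoint acyclic sets is *separated* if no edge joins two different sets. If each set has at most $|b|$ vertices, where $b\subseteq[n]^d$, then their union fits into $b$. Indeed, list $b$ in a linear extension and map each set injectively into this list, in topological order.

The next lemma uses the exchange argument of Erdős and Szemerédi [8], which was adapted to oriented graphs in [3] and [12].

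**Lemma 3.1.** *Let $a,t$ be positive integers, $0<\delta\le1/4$ and $0<t_0\le\delta t$. Let $G$ be an oriented graph on $M\ge2(6a)^t/\delta$ vertices. Then $G$ has a separated family $A_1,\dots,A_j$ with $j\le a$ and $t_0\le|A_i|\le t$, such that either $j=a$ or*

$$\sum_i\sum_{u\in A_i}\deg(u)\ge(1-3\delta)tM .$$

*Proof.* Among the separated families of at most $a$ sets with sizes in $[t_0,t]$, take one maximizing $\sum_i(|A_i|-t_0)$. Let $U$ be its union, and suppose that both alternatives fail.

At most $\frac{1-3\delta}{1-2\delta}M\le(1-\delta)M$ vertices have $(1-2\delta)t$ or more neighbors in $U$. So at least $\delta M-at\ge(6a)^t$ vertices outside $U$ have fewer. As $U$ has at most $(ea)^t$ subsets of size at most $t$, some $2^t$ of these vertices have the same neighborhood $Z$ in $U$. Choose an acyclic set of $t$ of them.

Delete $Z$ from the sets $A_i$, discard the sets that now have fewer than $t_0$ vertices, and add the new set. The family is still separated, and the maximized sum grows by at least $t-t_0-|Z|>0$. This is a contradiction. □

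The following consequence is a variant of [12, Lemma 2].

**Corollary 3.2.** *There is a constant $x_0$ with the following property. Let $x_0\le x\le\sqrt m$, and let $s\le\log m$ be a positive integer. Every oriented graph with $m$ vertices and at most $m^2/x^2$ edges has a separated family of sets of size at most $s$ that covers at least $sx^{3/2}$ vertices.*

*Proof.* Restrict the graph to $M=\lceil m/2\rceil$ vertices of degree at most $4m/x^2$. Put $a=\lceil x^{7/4}\rceil$, and let $t\le s$ be the largest integer with $8(6a)^t\le M$. Since $a\le2m^{7/8}$ and $m$ is large, we have $t\ge1$ and $t=\Omega(s/\log x)$.

Apply Lemma 3.1 with $\delta=1/4$ and $t_0=t/4$. The resulting family covers at least $\min\{at/4,\ tx^2/32\}$ vertices, which is at least $sx^{3/2}$ for large $x$. □

### 3.2 Fitting a graph into a slab

Let $\pi:[n]\to\mathbb Z$ be nondecreasing, and apply it to points coordinatewise. The *level* of $x\in[n]^d$ is $\sum_i\pi(x_i)$. The *cells* of a set $P\subseteq[n]^d$ are its maximal subsets on which $\pi$ is constant.

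**Definition 3.3.** A set $P$ is an *$(h,v)$-slab* if, for some $\pi$, its levels lie among $h$ consecutive integers and each of its cells has at most $v$ points.

We number these levels $1,\dots,h$. For distinct cells, write $b'\prec b$ if some point of $b'$ is below some point of $b$. In that case $\pi(b')\le\pi(b)$, and $b'$ has a lower level than $b$. Hence a cell $b$ and all the cells $b'\prec b$ together contain at most

$$\Delta=v\binom{h-1+d}{d}$$

points. From now on $K_0$ is a sufficiently large absolute constant.

The next lemma either places many vertices in a small slab, or places vertices that meet many edges. Its proof is a form of dependent random choice [11]. For tournaments, embeddings of this kind follow from results on acyclic digraphs of bounded height [4, 10]. Here we must also exploit the missing edges.

**Lemma 3.4.** *Let $C$ be an $(h,v)$-slab and let $K\ge\max\{h,K_0\}$ be an integer. Let $G$ be an oriented graph on $m$ vertices, where $\log m\ge K^{21}\Delta$ and $|C|\le m^{1/8}$. Then some set $U$ of vertices fits into $C$, and either $|U|\ge K^5|C|$ or at least $(1-6/K)m|C|$ edges meet $U$.*

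*Proof.* Put

$$\delta=1/K,\quad a=K^5,\quad s=16a\Delta,\quad t_0=Ks,\quad t=aKt_0,\quad M=\lfloor m^{1/K^7}\rfloor .$$

Then $t=16K^{12}\Delta$ and $\log M\ge K^{14}\Delta-1$, so $M\ge2(6a)^t/\delta$.

**A random sample.** Let $Q$ be a sequence of $M$ independent uniformly random vertices. We claim that with positive probability it has the following properties.

1. Its entries are distinct.
2. Every vertex $u$ has at most $(\deg(u)/m+\delta/a)M$ neighbors in $Q$.
3. Let $Z_1,Z_2\subseteq Q$ have size at most $at_0$, let $Z_1',Z_2'\subseteq V(G)$ have size at most $a\Delta$, and let $0\le\tau<m$ be an integer. If the set
$$Y=\{u:\deg(u)\ge\tau\}\setminus\left(N^+(Z_1\cup Z_1')\cup N^-(Z_2\cup Z_2')\right)$$
contains $s$ vertices of $Q\setminus(Z_1\cup Z_2)$, then $|Y|\ge\sqrt m$.

Property 1 fails with probability at most $M^2/m$. By Hoeffding's inequality, property 2 fails with probability at most $m\exp(-2M/K^{12})$. This is small, because $K^7\le(\log m)^{1/3}$ and so $\log M\ge(\log m)^{2/3}-1$.

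For property 3, fix $Z_1',Z_2',\tau$, the positions in $Q$ of $Z_1$ and $Z_2$, and $s$ further positions. The number of choices is at most

$$(m+1)^{2a\Delta}\cdot m\cdot(M+1)^{2at_0+s}\le m^{s/3}.$$

Exposing $Z_1$ and $Z_2$ determines $Y$. If $|Y|<\sqrt m$, then the $s$ further entries all lie in $Y$ with probability at most $m^{-s/2}$. The union bound proves the claim, and we fix such a $Q$.

**A template.** Apply Lemma 3.1 to $G[Q]$, obtaining $A_1,\dots,A_j$. Let $A_i'$ consist of $t_0$ vertices of $A_i$ with the largest degrees in $G$, and let $\tau_i$ be the least of these degrees. If $j<a$, then property 2 gives

$$(1-4\delta)tm\le\sum_i\sum_{u\in A_i}\deg(u)\le at_0m+t\sum_i\tau_i .$$

Since $at_0=\delta t$, we conclude that

$$j=a\qquad\text{or}\qquad\sum_i\tau_i\ge(1-5\delta)m. \tag{3.1}$$

Split each $A_i'$, in topological order, into consecutive sets $A_{(1,i)},\dots,A_{(K,i)}$ of size $s$. Order the indices $(l,i)$ lexicographically. For $p=(l,i)<p'=(l',i')$, call a pair $(u,w)$ of vertices *$(p,p')$-compatible* if $w\to u$ is not an edge and, in case $l=l'$, neither is $u\to w$. All pairs in $A_p\times A_{p'}$ are $(p,p')$-compatible.

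For $p=(l,i)$, let $W_p$ be the set of vertices $u$ of degree at least $\tau_i$ such that $(u,w)$ is $(p,p')$-compatible for all $p'>p$ and all $w\in A_{p'}$. Then $A_p\subseteq W_p$.

**The embedding.** For each cell $b$ of $C$, at level $l$, and each $i\le j$, we choose an acyclic set $X_{b,i}\subseteq W_{(l,i)}$ of size $|b|$. We make the choices in increasing order of $p=(l,i)$, keep the sets disjoint, and require that

- no edge goes from $X_{b,i}$ to a set $X_{b',i'}$ with $b'\prec b$, and
- no edge joins $X_{b,i}$ to a set $X_{b,i'}$ with $i'<i$.

The earlier sets named in these conditions have at most $a\Delta$ vertices in total. So the set $Y$ of vertices of $W_p$ that obey both conditions has the form in property 3, with $Z_1,Z_2\subseteq\bigcup_{p'>p}A_{p'}$.

Each earlier set lies in some $W_{p'}$ with $p'<p$. By the definition of $W_{p'}$, all vertices of $A_p$ obey both conditions, so $A_p\subseteq Y$. Therefore $|Y|\ge\sqrt m\ge a|C|+2^\Delta$, and $Y$ contains an acyclic set of $|b|$ unused vertices, as needed.

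Let $U$ be the union of all the sets $X_{b,i}$. For each $b$ the family $X_{b,1},\dots,X_{b,j}$ is separated, so its union fits into $b$. By the first condition, these maps together fit $U$ into $C$.

If $j=a$, then $|U|=K^5|C|$. Otherwise, by (3.1), the number of edges meeting $U$ is at least

$$|C|\sum_i\tau_i-|U|^2\ge(1-5\delta)m|C|-a^2|C|^2\ge(1-6\delta)m|C|. \qquad □$$

**Lemma 3.5.** *Let $P\subseteq[n]^d$ be an $(h,v)$-slab with $N\ge n^{d/4}$ points. Let $K\ge\max\{h,d,K_0\}$ be an integer with $K^{25}\Delta\le\log n$. Then*

$$r_e(\overrightarrow{P_n},d)\ge\tfrac12(1-12/K)^2N^2 .$$

*Proof.* Put $\delta=1/K$. We first cut $P$ into small incomparable pieces. Choose $r$ uniformly modulo $K^3$, and delete the points $x$ for which some $\pi(x_i)$ is congruent to one of $r,\dots,r+K-1$. For some $r$ we delete at most $dN/K^2\le\delta N$ points.

The integers in the other residue classes form runs of length less than $K^3$. Group the remaining points into *pieces* according to the runs containing $\pi(x_1),\dots,\pi(x_d)$. Comparable points $x,y\in P$ satisfy $|\pi(x_i)-\pi(y_i)|<h$ for all $i$, so different pieces are incomparable. Each piece has at most $K^{3d}v\le(\log n)^d\le N^{1/10}$ points.

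Let $G$ be an oriented graph with at most $\frac12(1-12\delta)^2N^2$ edges. We may assume it has no isolated vertices, so it has at most $N^2$ vertices. We repeatedly fit a set of vertices into an unused piece and remove that set from $G$. Let $m$ and $E$ denote the current numbers of vertices and edges. The estimates below hold at every moment, and so they also show that we never run out of pieces.

*Stage 1: $m>K^4N$.* Take an unused piece and a level containing at least a $1/K$ fraction of its points. The cells on this level are incomparable, and we treat them one at a time. Put $x=m/N\le\sqrt m$. By Corollary 3.2, at least $|b|x^{3/2}$ vertices fit into the next cell $b$.

Removing them increases $x^{-1/2}$ by at least $|b|/(2N)$, by convexity. Since $x^{-1/2}<K^{-2}$ throughout the stage, the cells used before its last step have at most $2N/K^2$ points. So the pieces used in this stage have at most $2\delta N+N^{1/10}\le3\delta N$ points.

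*Stage 2: $N^{4/5}<m\le K^4N$.* Here Lemma 3.4 applies to any unused piece $C$. Consider

$$\Psi=\sqrt{2E}+m/K^5 .$$

If $|U|\ge K^5|C|$, then removing $U$ decreases $\Psi$ by at least $|C|$. Otherwise it decreases $\Psi$ by at least $(1-6\delta)m|C|/\sqrt{2E}\ge(1-6\delta)|C|$, because $2E\le m^2$. At the start of the stage $\Psi\le(1-11\delta)N$. So the pieces used in this stage have at most $\frac{1-11\delta}{1-6\delta}N\le(1-5\delta)N$ points.

*Stage 3: $m\le N^{4/5}$.* The unused pieces still have at least $\delta N$ points, so there are at least $\delta N^{9/10}\ge N^{4/5}$ of them. Put each remaining vertex in a piece of its own.

Thus $V(G)$ fits into $[n]^d$, and Claim 2.1 completes the proof. □

### 3.3 Choosing the slab

**Claim 3.6.** *If $h,L$ are positive integers with $hL\le n$, then $[n]^d$ contains an $(h,L^d)$-slab with at least $hLn^{d-1}/(6\sqrt d)$ points. For $h=L=1$ it can be taken to be an antichain.*

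*Proof.* Take $\pi(x)=\lceil x/L\rceil$. The level of a uniformly random point has standard deviation at most $\sqrt d\,n/(2L)$. By Chebyshev's inequality, at least $3/4$ of the points have their level in one interval of length $2\sqrt d\,n/L$. The integers in this interval are covered by at most $4\sqrt d\,n/(hL)$ sets of $h$ consecutive levels. Take the set containing the most points. □

**Proof of the lower bound in Proposition 5.** Take an antichain of size $w\ge n^{d-1}/(6\sqrt d)$. An optimal proper vertex coloring has an edge between any two classes, so a directed graph with at most $w^2/2$ edges is $w$-colorable. Mapping its color classes to distinct points of the antichain fits it into the grid. □

**Proof of Theorem 1.** Fix an integer $\Lambda_0$ with $(\Lambda_0/8)^d\ge\max\{d,K_0\}^{25}$ for all $d\ge2$. Then fix a sufficiently large constant $k_0$. If $k\le k_0$, the theorem follows from the preceding proof.

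Otherwise we find $h,L,K$ with $\Omega(k)\le hL\le n$, $K\ge\max\{h,d,K_0\}$ and $K^{25}\Delta\le\log n$, where $\Delta=L^d\binom{h-1+d}{d}$. The slab of Claim 3.6 then has at least $n^{d/4}$ points, and Lemma 3.5 gives the result.

If $\Lambda\ge\Lambda_0$, take $h=d$, $L=\lfloor2\Lambda/\Lambda_0\rfloor$ and $K=\max\{d,K_0\}$. Then

$$\Delta\le(4L)^d\le(8/\Lambda_0)^d\log n\le K^{-25}\log n .$$

By (2.1), we also have $k/\Lambda_0\le hL\le d\Lambda\le\log n$.

If $\Lambda<\Lambda_0$, then $k_0<k\le d\Lambda_0$, so $d$ is large. Take $h=\lfloor k/2\rfloor$, $L=1$ and $K=d\Lambda_0$. By the minimality of $k$,

$$\log n>\binom{k-1+d}{d}=\Delta\prod_{j=h}^{k-1}\left(1+\frac dj\right)\ge\Delta\left(1+\frac dk\right)^{k/2}\ge\Delta\left(1+\frac d{60}\right)^{30}\ge K^{25}\Delta .$$

Here we used that $(1+d/k)^k$ increases with $k$. The first inequality also gives $h\le\log n$. □

**Proof of the lower bound in Theorem 4.** Fix a small $\varepsilon>0$ and put $\sigma=1+\varepsilon$. Let $d$ be large in terms of $\varepsilon$, and then let $n\to\infty$. For $x\in[n]$, let $z_x$ be the left endpoint of $J_x$.

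Let $\Omega$ be the set of points $x\in[n]^d$ for which $z=(z_{x_1},\dots,z_{x_d})$ satisfies

$$|z|^2\ge(1-2\ln\sigma)d\qquad\text{and}\qquad\Big|\sum_iz_{x_i}\Big|\le\varepsilon\sqrt d .$$

A standard Gaussian vector satisfies the second condition with probability at least $2\varepsilon\phi(\varepsilon)>2\varepsilon/(\sigma\sqrt{2\pi})$. The probability that it violates the first, or has a coordinate in an omitted tail, tends to zero as $d$ grows. Hence, for large $n$,

$$|\Omega|\ge\frac{2\varepsilon}{\sigma\sqrt{2\pi}}(n')^d .$$

Define

$$\eta=\frac{\sqrt{2\pi/e}\,\Lambda}{\sigma^2dn'},\qquad\pi(x)=\lfloor z_x/\eta\rfloor,\qquad h=K=d^2 .$$

As $n\to\infty$ we have $\eta\to0$ and $\eta n'\to\infty$. So, uniformly in $x\in[n]$, at most $(1+o(1))\eta n'\phi(z_x)$ elements of $[n]$ share the value $\pi(x)$. On $\Omega$ we have $\prod_i\phi(z_{x_i})\le(\sigma/\sqrt{2\pi e})^d$. Thus every cell of $\Omega$ has at most $v=\lfloor2(\Lambda/(e\sigma d))^d\rfloor$ points, and

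$$\Delta\le v\,(e(d+1))^d\le6\sigma^{-d}\log n\le K^{-25}\log n .$$

The levels of $\Omega$ lie in an interval of length $2\varepsilon\sqrt d/\eta+d$. For large $n$ they are covered by at most $2\sigma\varepsilon\sqrt d/(\eta h)$ sets of $h$ consecutive levels. So $\Omega$ contains an $(h,v)$-slab with at least $\sigma^{-4}\sqrt{d/e}\,\Lambda n^{d-1}$ points. Lemma 3.5 gives

$$r_e(\overrightarrow{P_n},d)\ge\sigma^{-8}(1-12/d^2)^2\,\frac d{2e}\,n^{2q}\Lambda^2 .$$

Since $\varepsilon$ was arbitrary, this proves the bound. □

## 4 Upper bounds

In Subsection 4.1 we turn a coloring with no long monochromatic path into a large subset of the grid that is sparse in a certain sense. In Subsection 4.2 we bound the size of sparse sets, which settles the case of fixed $q$. Subsection 4.3 supplies the dependence on $q$.

### 4.1 From colorings to sparse sets

Depth-first search was applied to this problem in [3]. We combine the whole search forest with the level function familiar from the Gallai–Roy theorem. Below, a vertex is not counted as its own ancestor.

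**Lemma 4.1.** *Let $G$ be a directed graph with no path of length $n$. Then there are a rooted forest on $V(G)$ and a map $g:V(G)\to[n]$ such that $g$ strictly increases from parent to child, and for every edge $u\to w$, either $g(u)<g(w)$ or $w$ is an ancestor of $u$.*

*Proof.* Take the forest of a depth-first search. When the search finishes with $u$, every out-neighbor of $u$ is either finished or an ancestor of $u$. So the edges that do not lead to an ancestor form an acyclic subgraph, which includes the forest. Let $g(w)$ be the largest number of vertices on a path of this subgraph ending at $w$. □

**Definition 4.2.** Let $D$ be a positive integer. A set $S\subseteq[n]^d$ is *$D$-sparse* if

$$|S\cap(I_1\times\dots\times I_d)|\le D+\sum_i|I_i|$$

whenever $I_1,\dots,I_d\subseteq[n]$ are intervals whose product lies entirely below some point of $S$.

**Lemma 4.3.** *Let $n,d\ge2$.*

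*(a) Put $D=\lceil3d^3\log n\rceil$. With probability at least $1-2^{-N}$, either $T_N\to(\overrightarrow{P_n})_d$ or $[n]^d$ has a $D$-sparse subset of size at least $(1-1/d)N$.*

*(b) If the complete symmetric directed graph on $N$ vertices has a $d$-coloring with no monochromatic $\overrightarrow{P_n}$, then $[n]^d$ has a 1-sparse subset of size $N$.*

*Proof.* Let $V$ be the vertex set. A *record* consists of an injective map $f:V\to[n]^d$ and rooted forests $\mathcal F_1,\dots,\mathcal F_d$ on $V$, such that the $i$th coordinate of $f$ strictly increases from parent to child in $\mathcal F_i$. We say that $u$ *forces* $w\ne u$ if $f(w)\le f(u)$ and $w$ is not an ancestor of $u$ in any of the forests. The record is *consistent* with a graph if $u\to w$ is never an edge when $u$ forces $w$.

A coloring with no monochromatic $\overrightarrow{P_n}$ gives a consistent record: apply Lemma 4.1 to each color class. The map $f$ is injective because the ends of an edge of color $i$ differ in coordinate $i$.

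In any record, the vertices that force fewer than $D$ others have a $D$-sparse image. Indeed, let $u$ be such a vertex and let $I_1\times\dots\times I_d$ lie below $f(u)$. A vertex mapped into this box is $u$ itself, is forced by $u$, or is an ancestor of $u$ in some $\mathcal F_i$. The ancestors of $u$ in $\mathcal F_i$ have distinct $i$th coordinates, so at most $|I_i|$ of them are mapped into the box.

In (b), a consistent record has no forced pairs, and we are done.

In (a), we may assume $N\le n^d$, as otherwise there is no record. The number of records is at most $(nN)^{dN}\le n^{d(d+1)N}$. A record with $e$ forced pairs prescribes the orientations of $e$ different edges, so it is consistent with $T_N$ with probability $2^{-e}$. Hence, except with probability $n^{-d(d+1)N}\le2^{-N}$, every consistent record has fewer than $2d(d+1)N\log n\le3d^2N\log n$ forced pairs. In such a record at most $N/d$ vertices force $D$ or more others. □

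### 4.2 The case of a fixed number of colors

In the next three lemmas $d\ge3$, the set $S\subseteq[n]^d$ is $D$-sparse, and $A$ is the set of grid points lying below some point of $S$. The inequality in Definition 4.2 holds for every box contained in $A$. Define

$$B_r=\{x\in A:x+r\mathbf 1\notin A\},\qquad R=4\lceil D^{1/d}\rceil,\qquad B=B_R .$$

If $x\in B_r$ and $x\le y\in A$, then $y\in B_r$. We show that the boundary layer $B$ is small and that few points of $S$ lie outside it.

**Lemma 4.4.** *(a) For all $r\ge1$ and all nonempty sets $I_1,\dots,I_d\subseteq[n]$,*

$$|B_r\cap(I_1\times\dots\times I_d)|\le dr\,\frac{\prod_i|I_i|}{\min_i|I_i|}.$$

*(b) $|S\setminus B|=O(d^24^{-d}Rn^{d-1})$.*

*In particular, $|S|=O(dD^{1/d}n^{d-1})$.*

*Proof.* (a) A sequence of points of $B_r$ that strictly increases in every coordinate has at most $r$ terms. The product set is partitioned into diagonals, obtained by repeatedly moving every coordinate to the next element of its set $I_i$. Each diagonal starts at a point with some minimal coordinate, so there are at most $d\prod_i|I_i|/\min_i|I_i|$ of them.

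(b) Let $r=2^jR$ with $j\ge0$. If $x\in S\cap(B_{2r}\setminus B_r)$, then all $r^d$ points of $x+\{0,\dots,r-1\}^d$ lie in $B_{2r}$. By sparseness, each point of $B_{2r}$ arises in this way from at most $D+dr$ points $x$. By (a), and since $D\le(R/4)^d$, $R\ge4$ and $d\ge3$,

$$|S\cap(B_{2r}\setminus B_r)|\le2drn^{d-1}\cdot\frac{D+dr}{r^d}\le2dn^{d-1}\cdot2^{-j}4^{-d}(R+16d).$$

Summing over $j$ proves (b). The last assertion follows because $|B|\le dRn^{d-1}$. □

Lemmas 4.3 and 4.4 show that, for fixed $q\ge2$, a random tournament on $O_q(n^q(\log n)^{1/(q+1)})$ vertices has the Ramsey property. This already matches the lower bound in (1.1).

### 4.3 The general case

To improve the dependence on $d$, we move each point of $S\cap B$ up by a small random step. Few points leave $A$, because the step hardly changes the underlying measure. Few points stay in $A$, because they would have to land in the small set $B$, and each point of $B$ has few points of $S$ just below it. This is in the spirit of the random chain arguments used for supersaturation in grids [9, 13, 14].

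We start with the range in which the number of colors is large compared with $k$.

**Lemma 4.5.** *Let $1\le\ell\le2^{-22}d$ be an integer, put $\beta=\binom{\ell+d}{d}$, and suppose $D\le\beta^5$. Then $|S|=O(\ell n^{d-1}/\sqrt d)$.*

*Proof.* We have $d<\beta\le(2ed/\ell)^\ell\le(d/\ell)^{2\ell}$. Also $\beta\le4^d$, so $R=O(1)$.

Let $I=[n]\cap[n/4,3n/4]$. Both $I$ and $[n]\setminus I$ have at least $n/4$ elements. Call a point *typical* if at least $d/8$ of its coordinates lie in $I$. By Hoeffding's inequality, at most $e^{-d/32}n^d$ points are atypical. They form a disjoint union of products of copies of $I$ and $[n]\setminus I$. By Lemma 4.4(a), at most $4dRe^{-d/32}n^{d-1}$ of them lie in $B$. In view of Lemma 4.4(b), it remains to bound the set $S'$ of typical points of $S\cap B$.

Put $\lambda=2^{11}\ell/d\le\sqrt{\ell/d}$, and $\varphi(x)=\lambda\min\{x,n-x\}/n$ for $0\le x\le n$. Let $X$ be uniform in $[n]^d$. Obtain $Y$ from $X$ by increasing each coordinate by 1, independently, with probability $\varphi(X_i)$.

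The coordinates of $Y$ are independent, and $\Pr[Y_i=y]=\mu(y)/n$, where $\mu(y)=1-\varphi(y)+\varphi(y-1)$. The function $\mu$ has average 1 and satisfies $|\mu-1|\le\lambda/n$. Since $Y\in A$ implies $X\in A$, the Cauchy–Schwarz inequality gives

$$\Pr[X\in A,\ Y\notin A]=\Pr[X\in A]-\Pr[Y\in A]\le\tfrac12\sqrt{(1+\lambda^2/n^2)^d-1}.$$

It follows that this probability is at most $\lambda\sqrt d/n$. (The bound is trivial when $\lambda\sqrt d/n>1$.)

Given $X=x\in S'$, the expected number of increased coordinates is at least $\lambda d/32=64\ell$. By Chebyshev's inequality, at least $32\ell$ coordinates increase with probability at least $1/2$. Each particular outcome of this kind has probability at most $\lambda^{32\ell}\le\beta^{-8}$.

If such an outcome $y$ is in $A$, then it is in $B$. By sparseness, it can arise from at most $D+2d\le3\beta^5$ points $x\in S'$. Therefore

$$\tfrac12|S'|\le\lambda\sqrt d\,n^{d-1}+dRn^{d-1}\cdot3\beta^5\cdot\beta^{-8}=O(\ell n^{d-1}/\sqrt d). \qquad □$$

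In the remaining range we use exponentially distributed steps in Gaussian coordinates.

**Lemma 4.6.** *For every $\varepsilon>0$ there is $d_0$ such that, if $d\ge d_0$ and $n\ge d^3D$, then*

$$|S|\le(1+\varepsilon)\sqrt{d/e}\,D^{1/d}n^{d-1}.$$

*Proof.* Fix $\sigma\in(1,2)$ with $\sigma^3<1+\varepsilon$. Here $o(\cdot)$ refers to $d\to\infty$ with $\sigma$ fixed, uniformly in $n$, $D$ and $S$. Put

$$\rho=D^{1/d}/n'\le d^{-3},\qquad\lambda=\sigma^3\sqrt{2\pi/e}\,\rho .$$

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, and let $\gamma_\sigma$ be the centered Gaussian measure whose covariance is $\sigma^2$ times the identity.

**The boundary layer is thin.** By (2.2), if $y$ and $y+t\mathbf 1$ both lie in $\widetilde B$, then $|t|\le3d^2(R+1)/n$. Integrating along lines parallel to $\mathbf 1$, we get $\gamma_\sigma(\widetilde B)=O(d^3\rho)$. This has two consequences.

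First, where $|y|^2>\sigma^2d$, the density of $\gamma$ is at most $(\sigma e^{-(\sigma^2-1)/2})^d$ times that of $\gamma_\sigma$. This factor is exponentially small. Let $S^*$ be the set of points $x\in\widetilde{S\cap B}$ with $|x|^2\le\sigma^2d$. Using also Lemma 4.4(b), we obtain

$$|S|/(n')^d\le\gamma(S^*)+o(\rho). \tag{4.1}$$

Second, on $B^*=\{y\in\widetilde B:|y|^2\le\sigma^2d+1\}$ the density of $\gamma_\sigma$ is at least $e^{-1/2}(2\pi e\sigma^2)^{-d/2}$. So the Lebesgue measure of $B^*$ satisfies

$$\operatorname{vol}(B^*)=O(d^3\rho)\,(2\pi e\sigma^2)^{d/2}. \tag{4.2}$$

Let $X$ have law $\gamma$. Independently, let $\xi$ have independent exponential coordinates of mean 1, and put $Y=X+\lambda\xi$. Let $\widehat A$ be the set of points of $\mathbb R^d$ lying below some point of $\widetilde A$.

**Few points leave $\widehat A$.** Put $\psi(w)=\Pr[X+w\in\widehat A]$. For a unit vector $u$, differentiating the Gaussian density gives

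$$\partial_u\psi(w)=\mathbb E\big[1_{\widehat A}(X+w)\langle X,u\rangle\big],\qquad\partial_u^2\psi(w)=\mathbb E\big[1_{\widehat A}(X+w)(\langle X,u\rangle^2-1)\big].$$

Hence $|\partial_u\psi|\le1/\sqrt{2\pi}$ and $|\partial_u^2\psi|\le1$. Since $\mathbb E\xi=\mathbf 1$ and $\mathbb E|\xi|^2=2d$, Taylor's formula yields

$$\Pr[X\in\widehat A,\ Y\notin\widehat A]=\psi(0)-\mathbb E\psi(\lambda\xi)\le\lambda\sqrt{d/(2\pi)}+\lambda^2d. \tag{4.3}$$

**Few points stay in $\widehat A$.** Let $\mathcal E$ be the event that $\sum_i\xi_i\ge(1-\ln\sigma)d$ and $\max_i\xi_i\le d$. It has probability $1-o(1)$, and on it the density of $\lambda\xi$ is at most $(\sigma/(e\lambda))^d$.

Suppose that $\mathcal E$ holds, $X\in S^*$ and $Y\in\widehat A$. Then $Y\in\widetilde B$, because $Y\ge X$. Moreover $|Y-X|\le\lambda d^{3/2}=O(d^{-3/2})$, so $Y\in B^*$.

Now fix $y\in B^*$. By (2.2), the points $x\in S^*$ with $y-\lambda d\mathbf 1\le x\le y$ correspond to points of $S$ in a box contained in $A$, with sides at most $\lambda dn+2$. By sparseness, their $\gamma$-measure is $O(d^2D)/(n')^d=O(d^2\rho^d)$. Integrating over $y$ and using (4.2), we find

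$$\Pr[X\in S^*,\ \mathcal E,\ Y\in\widehat A]\le\operatorname{vol}(B^*)\left(\frac{\sigma}{e\lambda}\right)^dO(d^2\rho^d)=O(d^5\sigma^{-d}\rho)=o(\rho). \tag{4.4}$$

As $\mathcal E$ is independent of $X$, (4.3) and (4.4) give $\gamma(S^*)\le(\sigma^3+o(1))\sqrt{d/e}\,\rho$. The lemma follows from (4.1) and $(n')^{d-1}=(1+o(1))n^{d-1}$. □

**Proof of Theorem 2.** For $q=1$, use Theorem 2.2 and (2.1). Let $d\ge3$ and $D=\lceil3d^3\log n\rceil\le4d^3\log n$, so that $D^{1/d}=O(\Lambda)$. By Lemma 4.3(a), it suffices to show that every $D$-sparse set has $O(kn^{d-1}/\sqrt d)$ points.

If $k\le2^{-22}d$, this is Lemma 4.5 with $\ell=k$, since $D\le4d^3\beta\le\beta^5$. If $d$ is at most a large absolute constant, it follows from Lemma 4.4, since $\Lambda=O(k)$ by (2.1).

In the remaining case $d$ is large and $k>2^{-22}d$. Then $k\ge2$, so $\log n>d$, and hence $d^3D\le4(\log n)^7\le n$. Lemma 4.6 gives the bound $O(\sqrt d\,\Lambda n^{d-1})$, and $\Lambda=O(k/d)$ by (2.1). □

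**Proof of the upper bound in Theorem 4.** Take the same $D$, and let $n$ be large in terms of $d$. By Lemmas 4.3(a) and 4.6, for $d\ge d_0$ some tournament $T$ on $N$ vertices satisfies $T\to(\overrightarrow{P_n})_d$ as soon as

$$N>\frac{(1+\varepsilon)(4d^3)^{1/d}}{1-1/d}\sqrt{d/e}\,\Lambda n^{d-1}.$$

The first factor tends to $1+\varepsilon$ as $d$ grows, and $T$ has fewer than $N^2/2$ edges. Since $\varepsilon$ is arbitrary, the bound follows. □

**Proof of the upper bound in Proposition 5.** For $d=2$, use Theorem 2.3. For $d\ge3$, every 1-sparse set has $O(n^{d-1}/\sqrt d)$ points. This follows from Lemma 4.5 with $\ell=1$ if $d\ge2^{22}$, and from Lemma 4.4 otherwise. By Lemma 4.3(b), a complete symmetric directed graph on $O(n^q/\sqrt q)$ vertices has the required property. □

## 5 Concluding remarks and open problems

Theorems 1 and 2 determine $r_e(\overrightarrow{P_n},q+1)$ up to an absolute constant factor. Comparing with Proposition 5, forbidding antiparallel edges costs a factor of order $k^2$. This factor is bounded once $q$ is at least a fixed positive power of $\log n$.

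Theorem 4 identifies the leading constant only as $q\to\infty$. For fixed $q$ we do not know whether $r_e(\overrightarrow{P_n},q+1)/(n^{2q}(\log n)^{2/(q+1)})$ converges. Our argument loses factors polynomial in $q$ in the number of comparable points per vertex. This loss disappears on taking $(q+1)$th roots only when $q$ is large.

Bucić, Heberle, Letzter and Sudakov [5] extended the two-color result for random tournaments to all oriented trees. It is natural to ask whether, for fixed $q\ge2$, a random tournament on $O_q(n^q(\log n)^{1/(q+1)})$ vertices is likewise Ramsey for every oriented tree with $n$ edges. This would need a substitute for Lemma 4.1.

Finally, Lemma 4.3 uses a union bound over all records, whereas the proofs in [3] and [6] need only that there are many edges, or at least one edge, from any set of logarithmic size to any other. We do not know whether such a pseudorandomness condition suffices for Theorem 2.
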